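\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Classification of Hopf orders and Galois scaffolds for arbitrary $p$-groups}
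\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be any group of order $p^n$, and let $K$ be a local field of either characteristic whose residue field is perfect of characteristic $p$. We classify the Hopf orders in $K[G]$. Each one has $n$ explicit generators, which depend on $n(n+1)/2$ parameters subject to necessary and sufficient inequalities. We use this to determine all totally ramified $G$-extensions of $K$ which admit a Galois scaffold. They are obtained by a nonabelian analog of the Kummer theory of formal groups, and their parameters determine the Galois module structure of all their ideals. We also identify the local Hopf orders which are associated orders of totally ramified extensions.
\end{abstract}

\section{Introduction}

Let $K$ be a local field with residue characteristic $p$, and let $G$ be a group with $p^n$ elements. A Hopf order in $K[G]$ is an $\OO_K$-order which is a Hopf algebra under the operations of $K[G]$. Giving one is the same as giving a finite flat group scheme over $\OO_K$ with generic fiber $G$. Tate and Oort \cite{TO} found the Hopf orders for $n=1$, and the case $n=2$ is treated in \cite{Gr,By93,Un94,To,EU}. For abelian $G$ the problem can be translated into semilinear algebra \cite{Ko1,MRT}. For $G=C_p^n$ in characteristic $p$, Koch \cite{Ko2} described the duals of the Hopf orders by a matrix condition (see also \cite{Un20}). It has been conjectured, for cyclic and for elementary abelian groups, that the Hopf orders are classified by $n$ valuation parameters and $n(n-1)/2$ further parameters \cite{CU,mem}. For nonabelian groups, particular families of Hopf orders have been constructed by Larson \cite{La} and by Elder and Keating \cite{EK}.

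In this paper we give a classification of the conjectured kind for every $p$-group, in both characteristics (Theorem~\ref{main}). From elements $\mu_{ij}\in K$ with $1\le i<j\le n$ we build units $\Theta_1,\dots,\Theta_n$ of $K[G]$ and scalars $F_{ij},P_{ij},C_{ijl}$. If $\ch(K)=p$ these scalars are polynomials in the $\mu_{ij}$ over $\F_p$ which do not depend on $K$. We prove that the Hopf orders in $K[G]$ are precisely the rings
\[\OO_K\left[\frac{\Theta_1-1}{\pi^{m_1}},\dots,\frac{\Theta_n-1}{\pi^{m_n}}\right]\]
for which $0\le(p-1)m_i\le v(p)$ and
\[v(F_{ij})\ge m_i-pm_j,\quad v(P_{ij})\ge pm_i-m_j,\quad v(C_{ijl})\ge m_i+m_j-m_l.\]
After a simple normalization each Hopf order occurs exactly once. In general the inequalities are produced by a recursion. When the $m_i$ increase quickly we put them in closed form, and find that they reduce to Koch's condition, whatever the group and the characteristic (Theorem~\ref{stable}).

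A Galois scaffold \cite{BCE} for a totally ramified $G$-extension $L/K$ is a family of elements of $K[G]$ which act on $L$ approximately as partial derivatives. Elder and Keating \cite{EK} showed that in characteristic $p$ every $p$-group is the Galois group of some extension with a scaffold; see \cite{BE,KS} for other constructions. Keating \cite{Ke} proved that the extensions with scaffolds are the semistable extensions of Bondarko, who had described the abelian ones by the Kummer theory of one-dimensional formal groups \cite{Bo}. Such formal groups are commutative, so that description cannot apply to nonabelian $G$. Here we find all the extensions with scaffolds, for every $G$. We show that $L/K$ has a scaffold if and only if the operator norm on $K[G]$ comes from a solution of the inequalities above with $m_i\in\Q_{>0}$, with $m_n$ of denominator $p^n$, and with equality for each $F_{i,i+1}$ (Theorem~\ref{scaffold}). Each such solution gives an action of $G$ on a disk, and the corresponding extensions are fibers of the quotient map (Theorem~\ref{kummer}). We do not compute the best precision of the scaffold, but our description of the ideals of $L$ as Galois modules needs no assumption on precision (Theorem~\ref{module}).

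From now on $K$ is complete with respect to a discrete valuation $v$, its residue field $k$ is perfect of characteristic $p$, and $\pi$ is a uniformizer. We normalize $v$ by $v(\pi)=1$ and use the same letter for its extensions. Set $e=v(p)$, so that $e=\infty$ if $\ch(K)=p$. We write $\Delta,\eps,S$ for comultiplication, counit and antipode. We identify the dual of $K[G]$ with the algebra $K^G$ of functions $G\ra K$.

\section{Hopf valuations}

In this section we restate the definition of a Hopf order in terms of valuations. We allow rational values, since these are needed for scaffolds.

A {\em valuation} on a finite-dimensional $K$-vector space $V$ is a map $w:V\ra\Q\cup\{\infty\}$ for which there is a basis $\{y_i\}$ with $w(\sum c_iy_i)=\min\{v(c_i)+w(y_i)\}$. Such a basis is called {\em orthogonal}, and it can be chosen to contain a basis of any given subspace. Subspaces, quotients, duals, tensor products and spaces of linear maps inherit valuations, which we also denote by $w$. We write $O(t)$ for an element with valuation $\ge t$, and $o(t)$ for an element with valuation $>t$. A linear map is {\em integral} if it does not decrease valuations.

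Form $\bigoplus_tV_{\ge t}/V_{>t}$, and identify the summands in degrees $t$ and $t+1$ using multiplication by $\pi$. The result is a $(\Q/\Z)$-graded $k$-vector space $\ol V$, the {\em reduction} of $V$. Each nonzero $y\in V$ has a {\em symbol} $\ol y\in\ol V$, which is nonzero and homogeneous. A subset of $V$ is an orthogonal basis if and only if its symbols form a basis of $\ol V$. Reduction is a functor on integral maps which commutes with duals and tensor products. An integral map preserves valuations if and only if its reduction is one-to-one.

\begin{definition}
Let $G$ be a finite group. A {\em Hopf valuation} on $K[G]$ is a valuation $w$ such that $w(1)=0$ and the multiplication, $\Delta$ and $\eps$ are integral.
\end{definition}

The antipode is a convolution power of the identity, so it is integral as well. Hence the reductions of $K[G]$ and $K^G$ are dual Hopf algebras over $k$. The map $w\mapsto\{y:w(y)\ge0\}$ is a bijection from integer-valued Hopf valuations to Hopf orders. For $g\in G$ the relations $\Delta g=g\otimes g$ and $\eps(g)=1$ force $w(g)=0$.

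Let $U(G)$ be the group of units $y\in K[G]$ with $\eps(y)=1$ and $w(y)=w(y^{-1})=0$. Multiplication by an element of $U(G)$ preserves $w$. This group contains $G$, and it contains every $y=1+o(0)$ with $\eps(y)=1$.

\begin{definition}
Let $c>0$. Say that $y\in K[G]$ is {\em $c$-grouplike} if $\eps(y)=1$, $w(y)\ge0$, and $\Delta y=y\otimes y+O(c)$.
\end{definition}

The last condition is equivalent to
\begin{equation}\label{mult}
(fh)(y)=f(y)h(y)+O(c+w(f)+w(h))\qquad(f,h\in K^G).
\end{equation}
If $y$ is $c$-grouplike then $S(y)y=1+O(c)$, so $y\in U(G)$.

\begin{lemma}\label{power}
Let $0\le(p-1)m\le e$ and $t\ge0$. Let $X,X'$ be elements of the form $1+O(m)$ in a $K$-algebra with integral multiplication. If $X=X'+O(m+t)$ then $X^p=X'^p+O(pm+t)$.
\end{lemma}

\begin{proof}
For $1\le a\le p$ the term $\binom pa((X-1)^a-(X'-1)^a)$ is $O(pm+t)$.
\end{proof}

The next lemma is a form of the theorem of Tate and Oort.

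\begin{lemma}\label{orderp}
Let $C=\langle\sigma\rangle$ have order $p$, let $w$ be a Hopf valuation on $K[C]$, and set $m=w(\sigma-1)$. Then $0\le(p-1)m\le e$, and the $(\sigma-1)^a$ with $0\le a<p$ form an orthogonal basis, with valuations $am$.
\end{lemma}

\begin{proof}
Clearly $m\ge0$. If $m=0$ then $\ol\sigma$ is a grouplike element of order $p$. If $m>0$ then $\ol{\sigma-1}$ is a nonzero primitive element. In both cases the powers $(\ol{\sigma-1})^a$ with $0\le a<p$ are linearly independent, which gives the basis. The coefficient of $\sigma-1$ in $(\sigma-1)^p$ is $-p$, so $pm\le e+m$.
\end{proof}

\section{Normal subgroups of index $p$}

Let $N$ be a normal subgroup of index $p$ in a finite group $G$. Choose $\sigma\in G\smallsetminus N$ and set $C=G/N$. In this section we find all the ways to extend a Hopf valuation $w$ from $K[N]$ to $K[G]$.

Let $\Theta\in\sigma K[N]$ be a unit and set $\Psi=\Theta-1$. Then $1,\Psi,\dots,\Psi^{p-1}$ is a basis for $K[G]$ as a right $K[N]$-module. For $m\in\Q$ define
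\[w_{\Theta,m}\Bigl(\sum_{a=0}^{p-1}\Psi^ay_a\Bigr)=\min_a\{am+w(y_a)\}\qquad(y_a\in K[N]).\]
Let $\Delta_C:K[G]\ra K[C]\otimes K[G]$ be the ring homomorphism induced by $\Delta$. Since $\Delta_C\Psi=(\sigma-1)\otimes\Theta+1\otimes\Psi$, for $y\in K[N]$ we have
\begin{equation}\label{DC}
\Delta_C(\Psi^by)=\sum_{d=0}^b\binom bd(\sigma-1)^d\otimes\Theta^d\Psi^{b-d}y.
\end{equation}

\begin{prop}\label{exist}
Let $w$ be a Hopf valuation on $K[G]$, and let $m$ be the valuation of $\sigma-1$ in the quotient $K[C]$. Then $0\le(p-1)m\le e$, and there is $\Theta\in\sigma K[N]\cap U(G)$ with $\Theta=1+O(m)$. For every such $\Theta$ we have $w=w_{\Theta,m}$.
\end{prop}

\begin{proof}
The bounds on $m$ come from Lemma~\ref{orderp}. If $m=0$ we take $\Theta=\sigma$. Suppose $m>0$. Then $\ol{K[C]}$ is generated by a primitive element, so its dual $\ol{K^C}$ is a local ring. A commutative Hopf algebra over a field is faithfully flat over each Hopf subalgebra \cite[\S14.1]{Wa}. Thus $\ol{K^G}$ is free over $\ol{K^C}$, and by Nakayama's lemma it has a homogeneous basis containing 1. Lift this basis to elements $h_l\in K^G$, with $h_1=1$. Each $f\in K^G$ is then uniquely of the form $\sum f_lh_l$ with $f_l\in K^C$, and $w(f)=\min\{w(f_l)+w(h_l)\}$. Define $\Theta\in K[G]$ by
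\[f(\Theta)=\sum_lf_l(\sigma)h_l(1).\]
Then $\eps(\Theta)=1$. If $f$ vanishes on $\sigma N$ then $f$ is a multiple of an element of $K^C$ which vanishes at $\sigma$, so $f(\Theta)=0$. Hence $\Theta\in\sigma K[N]$. Finally,
\[f(\Theta-1)=\sum_lf_l(\sigma-1)h_l(1)=O(m+w(f)),\]
so $\Theta=1+O(m)$ and $\Theta\in U(G)$.

Now let $\Theta$ be any element with the stated properties. Clearly $w\ge w_{\Theta,m}$. Suppose $\sum\Psi^by_b=O(t)$. Since $\Delta_C$ is integral, (\ref{DC}) and Lemma~\ref{orderp} give $\sum_{b\ge d}\binom bd\Psi^{b-d}y_b=O(t-dm)$ for $0\le d<p$. Descending induction on $d$ gives $y_d=O(t-dm)$. Hence $w=w_{\Theta,m}$.
\end{proof}

For abelian groups a criterion like the following goes back to Greither and Childs; see \cite{Gr,mem} and \cite[\S31]{Ch}. Condition (b) is vacuous in that case.

\begin{prop}\label{crit}
Let $w$ be a Hopf valuation on $K[N]$, let $0\le(p-1)m\le e$, and let $u\in U(N)$. Set $\Theta=\sigma u^{-1}$ and $\theta(y)=\Theta^{-1}y\Theta$. Then $w_{\Theta,m}$ is a Hopf valuation if and only if
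\begin{enumerate}[(a)]
\item $\Delta u=u\otimes u+O(m)$,
\item $\theta(y)=y+O(m+w(y))$ for all $y\in K[N]$,
\item $\Theta^p=1+O(pm)$ in $K[N]$.
\end{enumerate}
\end{prop}

\begin{proof}
We have
\begin{equation}\label{J}
\Delta\Theta=(\Theta\otimes\Theta)J,\qquad J=(u\otimes u)\Delta(u)^{-1},
\end{equation}
and (a) says that $J=1+O(m)$. Suppose $w_{\Theta,m}$ is a Hopf valuation. Then $\Delta\Theta$ and $\Theta\otimes\Theta$ are both $1+O(m)$, which gives (a). We get (b) from $\theta(y)-y=\Theta^{-1}(y\Psi-\Psi y)$, and (c) from Lemma~\ref{power}.

Conversely, assume (a)--(c). The identity
\[\Psi^p=(\Theta^p-1)-\sum_{a=1}^{p-1}\binom pa\Psi^a\]
and (c) show that left multiplication by $\Psi$ raises $w_{\Theta,m}$ by at least $m$. For $y\in K[N]$ we have $y\Psi=\Psi\theta(y)+(\theta(y)-y)$. By (b) and induction on $a$ we get $y\Psi^ay'=O(w(y)+am+w(y'))$ for $y,y'\in K[N]$. Therefore multiplication is integral. By (a) and (\ref{J}) we have $\Delta\Psi=O(m)$, so $\Delta$ is integral. Since $\eps(\Psi)=0$, the counit is integral too.
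\end{proof}

\section{Parameters for Hopf orders}\label{param}

The conditions of Proposition~\ref{crit} concern an unknown element of an algebra of dimension $|N|$. In this section we replace this element by $\log_p|N|$ scalars, and we replace the conditions by inequalities between scalars. This gives the classification.

Let $|G|=p^n$. Fix a series $G=G_{(0)}>G_{(1)}>\dots>G_{(n)}=\{1\}$ of normal subgroups of $G$, so that $G$ is $p$-filtered in the sense of \cite{EK}. Choose $\sigma_i\in G_{(i-1)}\smallsetminus G_{(i)}$, and note that $\sigma_i$ is central modulo $G_{(i)}$. Let $\mu=(\mu_{ij})_{1\le i<j\le n}$ have entries in $K$, and write $\mu_i=(\mu_{i,i+1},\dots,\mu_{in})$. Call a polynomial {\em reduced} if it has degree $<p$ in each variable.

We construct units $\Theta_i\in\sigma_iK[G_{(i)}]$ with $\eps(\Theta_i)=1$ by descending recursion, starting with $\Theta_n=\sigma_n$. Suppose $\Theta_j$ is defined for $j>i$, and set $\Psi_j=\Theta_j-1$. The monomials
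\[\Psi^a=\Psi_{i+1}^{a_{i+1}}\cdots\Psi_n^{a_n}\qquad(0\le a_j<p)\]
form a basis for $K[G_{(i)}]$. Let $x_j(y)$ be the coefficient of $\Psi_j$ in $y$. We view $x_j$ as an element of the algebra $K^{G_{(i)}}$, and we write $x=(x_{i+1},\dots,x_n)$. The monomials which involve some $\Psi_l$ with $l>j$ span the kernel of $K[G_{(i)}]\ra K[G_{(i)}/G_{(j)}]$. Hence $x_j$ is a function on $G_{(i)}/G_{(j)}$.

Assume that the reduced monomials $x^a$ form a basis for $K^{G_{(i)}}$. Then interpolation gives the following polynomials in $Y=(Y_{i+1},\dots,Y_n)$:
\begin{itemize}
\item the unique reduced polynomial $E_i(Y)$ with coefficients in $K[G_{(i)}]$ such that $E_i(x(g))=g$ for all $g\in G_{(i)}$;
\item for $j>i$, the unique $f_{ij}\in K[Y]$ such that $f_{ij}-Y_j^p$ is reduced and $f_{ij}(x(g))=0$ for all $g\in G_{(i)}$.
\end{itemize}
The reduced monomials in $x_{i+1},\dots,x_j$ are a basis for the functions on $G_{(i)}/G_{(j)}$, so $f_{ij}$ involves only $Y_{i+1},\dots,Y_j$. For reduced monomials we have
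\begin{equation}\label{Ex}
x^a(E_i(Y))=Y^a,
\end{equation}
since both sides are reduced and they agree at each $x(g)$. In particular $\eps(E_i(Y))=1$. Assuming that $E_i(\mu_i)$ is a unit, we set
\[\Theta_i=\sigma_iE_i(\mu_i)^{-1}.\]
For $i<j$, respectively $i<j<l$, we define
\[F_{ij}=f_{ij}(\mu_i),\qquad P_{ij}=x_j(\Theta_i^p),\qquad C_{ijl}=x_l(\Theta_j^{-1}\Theta_i^{-1}\Theta_j\Theta_i).\]
Since $\sigma_i=(1+\Psi_i)E_i(\mu_i)$ we have $x_j(\sigma_i)=\mu_{ij}$. Also $x_i(\sigma_i^ag)=a$ for $0\le a<p$ and $g\in G_{(i)}$. The polynomial $E_{n-1}(Y)$ is the truncated exponential $\sigma_n^{[Y]}=\sum_{a<p}\binom Ya(\sigma_n-1)^a$. Thus our $\Theta_i$ are modeled on those of Byott and Elder \cite{BE}, with interpolation in place of products of truncated exponentials.

\begin{lemma}
If $\ch(K)=p$ then the construction can be carried out for every $\mu$. Moreover $F_{ij},P_{ij},C_{ijl}$ are polynomials in $\mu$ over $\F_p$ which depend only on $G$ and $\sigma_1,\dots,\sigma_n$.
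\end{lemma}

\begin{proof}
Work over the polynomial ring $\F_p[\mu]$. The augmentation ideal is nilpotent, so $E_i(\mu_i)$ is a unit. Modulo $G_{(j)}$ we have $\Psi_j=\sigma_j-1$ and $\Psi_j^p=0$, and hence $x_j(g\sigma_j)=x_j(g)+1$. By Vandermonde's determinant, $1,x_j,\dots,x_j^{p-1}$ is a basis for the functions on $G_{(i)}/G_{(j)}$ over the functions on $G_{(i)}/G_{(j-1)}$. So the $x^a$ form a basis.
\end{proof}

\begin{definition}
Let $m=(m_1,\dots,m_n)\in\Q^n$. The pair $(m,\mu)$ is {\em admissible} if $0\le(p-1)m_i\le e$ for all $i$, $\mu_i=0$ whenever $m_i=0$, and
\begin{alignat}{2}
v(F_{ij})&\ge m_i-pm_j&&(i<j),\tag{F}\\
v(P_{ij})&\ge pm_i-m_j&&(i<j),\tag{P}\\
v(C_{ijl})&\ge m_i+m_j-m_l\qquad&&(i<j<l).\tag{C}
\end{alignat}
\end{definition}

In characteristic 0 these conditions are to be tested for $i=n-1,\dots,1$ in turn, with (F) first. The proof below shows that each quantity is defined once the conditions which precede it hold.

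For $t\in\Q$ fix a set $\cR_t$ of representatives for $K/\{c:v(c)\ge t\}$, with $0\in\cR_t$.

\begin{theorem}\label{main}
Let $G$ be a group of order $p^n$.
\begin{enumerate}[(a)]
\item Let $(m,\mu)$ be admissible. Let $w_{m,\mu}$ be the valuation on $K[G]$ with orthogonal basis $\{\Psi^a\}$ and $w_{m,\mu}(\Psi^a)=a\cdot m$. Then $w_{m,\mu}$ is a Hopf valuation.
\item Every Hopf valuation on $K[G]$ equals $w_{m,\mu}$ for exactly one admissible pair such that $\mu_{ij}\in\cR_{m_i-m_j}$ for all $i<j$.
\item The pairs in (b) with $m\in\Z^n$ correspond bijectively to the Hopf orders in $K[G]$, by
\[(m,\mu)\longmapsto\OO_K\left[\frac{\Theta_1-1}{\pi^{m_1}},\dots,\frac{\Theta_n-1}{\pi^{m_n}}\right].\]
\end{enumerate}
\end{theorem}

The proof is a descending induction, with the following hypothesis.
\begin{quote}
$(H_i)$ For all $j>i$ the unit $\Theta_j$ is defined, and $\mu_j=0$ if $m_j=0$. The valuation $w$ on $K[G_{(i)}]$ with orthogonal basis $\{\Psi^a\}$ and $w(\Psi^a)=a\cdot m$ is a Hopf valuation.
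\end{quote}
We give $K[Y]$ the Gauss valuation for which $w(Y_j)=-m_j$.

\begin{lemma}\label{points}
Assume $(H_i)$, set $N=G_{(i)}$, and let $c>0$.
\begin{enumerate}[(a)]
\item The reduced monomials $x^a$ form an orthogonal basis for $K^N$, and $w(x^a)=-a\cdot m$.
\item Let $y\in K[N]$ be $c$-grouplike. If $\nu_j\in K$ satisfy $\nu_j=x_j(y)+O(c-m_j)$ for all $j>i$, then $y=E_i(\nu)+O(c)$. In particular, if $x_j(y)=O(c-m_j)$ for all $j>i$ then $y=1+O(c)$.
\item $E_i(\nu)$ is $c$-grouplike if and only if $v(f_{ij}(\nu))\ge c-pm_j$ for all $j>i$. In this case $v(\nu_j)\ge-m_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $w(x_j)=-m_j$, the map from reduced polynomials to $K^N$ is integral. We show by descending induction on $i$ that its reduction is bijective. Set $j=i+1$. If $m_j=0$ then $\Theta_j=\sigma_j$, so $x_l(\sigma_j^ag)=x_l(g)$ for $l>j$, $0\le a<p$ and $g\in G_{(j)}$. As a valued algebra, $K^N$ is then the tensor product of $K^{G_{(j)}}$ with the functions on $\{0,\dots,p-1\}$, and the claim follows.

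Suppose $m_j>0$. Let $h$ be a reduced monomial in the $x_l$ with $l>j$, and let $y$ be a basis monomial of $K[G_{(j)}]$. By (\ref{DC}), for $0\le a,b<p$ we have
\[(x_j^ah)(\Psi_j^by)=\sum_{d=0}^b\binom bd\,x_j^a((\sigma_j-1)^d)\,h(\Theta_j^d\Psi_j^{b-d}y).\]
Here $x_j^a((\sigma_j-1)^d)$ is the $d$th difference of $X^a$ at 0. It is an integer, equal to 0 if $d>a$ and to $a!$ if $d=a$. The terms with $d<a$ vanish in the reduction, because $(b-d)m_j>(b-a)m_j$. Hence the reduced matrix is block triangular. Since $\ol\Theta_j=1$, its diagonal blocks are $a!$ times the matrix for $G_{(j)}$, which is invertible by induction.

(b) By (\ref{mult}) and (\ref{Ex}) we have $x^a(y-E_i(\nu))=O(c-a\cdot m)$ for each reduced monomial. Now use (a). For the last statement note that $E_i(0)=1$.

(c) By (\ref{Ex}) we have $f_{ij}(\nu)=\nu_j^p-x_j^p(E_i(\nu))$. So (\ref{mult}) shows that the inequalities are necessary. Conversely, assume that they hold. By (a) we have $w(f_{ij})=-pm_j$. If $j$ were minimal with $v(\nu_j)<-m_j$ then $v(f_{ij}(\nu))=pv(\nu_j)<-pm_j$, which is impossible. Hence $v(\nu_j)\ge-m_j$ for all $j$, and $w(E_i(\nu))\ge0$.

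Let $R\in K[Y]$. Dividing by $f_{in},\dots,f_{i,i+1}$ in turn gives $R=R_0+\sum R_jf_{ij}$, with $R_0$ reduced and $w(R_j)\ge w(R)+pm_j$. Therefore the value of $R(x)$ on $E_i(\nu)$ is $R_0(\nu)=R(\nu)+O(c+w(R))$. Taking $R$ to be a product of two reduced monomials gives (\ref{mult}).
\end{proof}

The next lemma is the key step. We show that a commutator or a $p$th power is grouplike to a precision greater than the one to which it is known to equal 1. Lemma~\ref{points}(b) then lets us test it on the functions $x_l$ alone.

\begin{lemma}\label{scalar}
Assume $(H_i)$ and $0\le(p-1)m_i\le e$. Suppose that either $m_i=0$ and $\mu_i=0$, or $m_i>0$ and $E_i(\mu_i)$ is $m_i$-grouplike. Then conditions (b) and (c) of Proposition~\ref{crit} hold for $\Theta_i$ and $m_i$ if and only if {\rm(P)} and {\rm(C)} hold for this value of $i$.
\end{lemma}

\begin{proof}
Let $\theta(y)=\Theta_i^{-1}y\Theta_i$, and for $j>i$ set
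\[\gamma_j=\Theta_j^{-1}\theta(\Theta_j)=1+\Theta_j^{-1}(\theta(\Psi_j)-\Psi_j).\]
Conditions (b) and (c) give $\gamma_j=1+O(m_i+m_j)$ and $\Theta_i^p=1+O(pm_i)$. These imply (C) and (P).

Conversely, assume (C) and (P). For $j\ge i$ write $\Delta\Theta_j=(\Theta_j\otimes\Theta_j)J_j$ as in (\ref{J}). Then $w(J_j-1)\ge m_j$. We also have $w(J_j-1)>0$, since $J_j=1$ when $m_j=0$.

We prove (b) on $K[G_{(j)}]$ by descending induction on $j$. Let $j>i$ and suppose it holds there. Then $J'=(\theta\otimes\theta)(J_j)$ satisfies $J'=J_j+O(m_i+m_j)$ and $w(J'-1)>0$. Setting $\Theta'=\theta(\Theta_j)=\Theta_j\gamma_j$ we get
\[\Delta\Theta'=J_i^{-1}(\Theta'\otimes\Theta')J'J_i.\]
Thus $2w(\Theta')=w(\Delta\Theta')\ge w(\Theta')$, so $c=w(\gamma_j-1)$ is nonnegative. Suppose $c<m_i+m_j$. We have $(\Theta'\otimes\Theta')J'=1+O(\min\{c,m_j\})$, so conjugation by $J_i$ changes this element by $o(c)$. It follows that
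\[\Delta\gamma_j=J_j^{-1}(\gamma_j\otimes\gamma_j)J_j+o(c)=\gamma_j\otimes\gamma_j+o(c).\]
Hence $\gamma_j$ is $c'$-grouplike for some $c'$ with $c<c'\le m_i+m_j$. Modulo $G_{(j)}$ the unit $\Theta_j$ becomes the central element $\sigma_j$, so $x_l(\gamma_j)=0$ for $l\le j$. Now (C) and Lemma~\ref{points}(b) give $\gamma_j=1+O(c')$, a contradiction. Therefore $\theta(\Psi_j)=\Psi_j+O(m_i+m_j)$. Since $\theta$ is multiplicative, (b) holds for each $\Psi_j^ay$ with $0\le a<p$ and $y\in K[G_{(j)}]$. So it holds on $K[G_{(j-1)}]$.

We now prove (c). By (b), conjugation by $\sigma_i$ is integral. Since $\Theta_i^p$ is the product of $\sigma_i^p$ and conjugates of $E_i(\mu_i)^{-1}$, the number $c=w(\Theta_i^p-1)$ is nonnegative. Suppose $c<pm_i$, and set $m'=c/p$. All three conditions of Proposition~\ref{crit} hold for $m'$, so $w_{\Theta_i,m'}$ is a Hopf valuation. For this valuation $\Delta\Theta_i$ and $\Theta_i\otimes\Theta_i$ are $1+O(m')$, and they differ by $O(m_i)$. By Lemma~\ref{power}, $\Theta_i^p$ is $c'$-grouplike for $c'=c+m_i-m'$. We have $c<c'\le pm_i$, so (P) and Lemma~\ref{points}(b) give $\Theta_i^p=1+O(c')$. This is again a contradiction.
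\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) The hypothesis $(H_n)$ is trivial. Assume $(H_i)$ with $i\ge1$. By Lemma~\ref{points}(a), $E_i$ and $f_{ij}$ are defined. If $m_i>0$ then (F) and Lemma~\ref{points}(c) show that $E_i(\mu_i)$ is $m_i$-grouplike. If $m_i=0$ then $E_i(\mu_i)=1$. In both cases $E_i(\mu_i)\in U(G_{(i)})$, and $(H_{i-1})$ follows from Lemma~\ref{scalar} and Proposition~\ref{crit}.

(b) Let $w$ be a Hopf valuation. Suppose that its restriction to $K[G_{(i)}]$ determines $m_j$ and $\mu_j$ uniquely for $j>i$. Then $m_i$ must be the valuation of $\sigma_i-1$ in $K[G_{(i-1)}/G_{(i)}]$. If $m_i=0$ we must take $\mu_i=0$, and then $F_{ij}=0$.

Suppose $m_i>0$. By Proposition~\ref{exist} there is $u\in U(G_{(i)})$ with $u=\sigma_i+O(m_i)$. Such a $u$ is $m_i$-grouplike. Any $\mu_i$ which gives $w$ satisfies $E_i(\mu_i)=\sigma_i+O(m_i)=u+O(m_i)$, and hence $\mu_{ij}=x_j(u)+O(m_i-m_j)$. This determines $\mu_{ij}\in\cR_{m_i-m_j}$. With this choice Lemma~\ref{points}(b) does give $E_i(\mu_i)=\sigma_i+O(m_i)$. So $E_i(\mu_i)$ is $m_i$-grouplike, and (F) holds.

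In both cases $\Theta_i=1+O(m_i)$, so $w=w_{\Theta_i,m_i}$ on $K[G_{(i-1)}]$ by Proposition~\ref{exist}. Then (P) and (C) follow from Proposition~\ref{crit} and Lemma~\ref{scalar}.

(c) The valuation $w_{m,\mu}$ is integer-valued if and only if $m\in\Z^n$. Its Hopf order is then spanned by the $\pi^{-a\cdot m}\Psi^a$.
\end{proof}

\begin{remark}
If $\mu=0$ then $\Theta_i=\sigma_i$ and $x_j(\sigma_1^{a_1}\cdots\sigma_n^{a_n})=a_j$. Condition (P) then says that $m_j\ge pm_i$ whenever $\sigma_j$ occurs in the normal form of $\sigma_i^p$. Condition (C) says that $m_l\ge m_i+m_j$ whenever $\sigma_l$ occurs in $[\sigma_j,\sigma_i]$. These are the inequalities for a group valuation in \cite{La}.
\end{remark}

\begin{remark}
The case of an arbitrary finite group $\Gamma$ reduces to Theorem~\ref{main}. Let $H\subset K[\Gamma]$ be a Hopf order with valuation $w$, and set $\Gamma_0=\{g:w(g-1)>0\}$. This is a normal subgroup. It is a $p$-group, because $1+g+\dots+g^{\ell-1}$ is a unit for $g\in\Gamma_0$ and $p\nmid\ell$. The local factors of the dual order $H^*$ correspond to the cosets of $\Gamma_0$, so $H^*$ contains their characteristic functions. Let $G$ be the largest normal $p$-subgroup of $\Gamma$. It follows that $H=\bigoplus_{g\in\Gamma/G}g(H\cap K[G])$. Thus the Hopf orders in $K[\Gamma]$ correspond to the Hopf orders in $K[G]$ which are stable under conjugation by $\Gamma$.
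\end{remark}

\section{Rapidly increasing valuation parameters}

In this section we put the admissibility conditions in closed form for all groups at once, assuming that the $m_i$ increase quickly. Let $M$ be the upper triangular matrix with entries $\mu_{ij}$ and $\mu_{ii}=1$. Let $M^{(p)}=(\mu_{ij}^p)$, and write $M^{-1}M^{(p)}=(a_{ij})$. Then $a_{jj}=1$ and
\begin{equation}\label{aij}
a_{ij}=\mu_{ij}^p-\sum_{i<l\le j}\mu_{il}a_{lj}.
\end{equation}

\begin{theorem}\label{stable}
Let $G$ be a group of order $p^n$. Suppose $m_1>0$, $m_{i+1}\ge2p^{n-i}m_i$ for $1\le i<n$, and $e\ge2pm_n$. Then $(m,\mu)$ is admissible if and only if
\begin{equation}\label{koch}
v(a_{ij})\ge m_i-pm_j\qquad(1\le i<j\le n).
\end{equation}
\end{theorem}

\begin{remark}
For $m\in\Z^n$ set $W=M\cdot\mathrm{diag}(\pi^{m_j})$. Then (\ref{koch}) says that $W^{-1}W^{(p)}$ has entries in $\OO_K$. This is the condition found in \cite{Ko2} for $C_p^n$ in characteristic $p$. Suppose $v(\mu_{ij})\ge m_i-m_j-\frac12m_1$ for all $i<j$. By induction (\ref{aij}) gives $v(a_{ij})\ge p(m_i-m_j-\frac12m_1)$, so (\ref{koch}) holds. Thus for $m_1\ge2$ the classes of the $\mu_{ij}$ can be varied independently, and no parameter in Theorem~\ref{main} is redundant for any $G$.
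\end{remark}

\begin{proof}[Proof of Theorem~\ref{stable}]
We use descending induction on $i$. Set $N=G_{(i)}$, $\sigma=\sigma_i$ and $\delta=2pm_i$, so that $\delta\le e$. Suppose both sets of conditions hold for first indices greater than $i$. Suppose also that the functions $x_j\in K^N$ satisfy
\begin{enumerate}[(i)]
\item $\Delta x_j=x_j\otimes1+1\otimes x_j+O(\delta-m_j)$,
\item each $G$-conjugate of $x_j$ is $x_j+O(\delta-m_j)$,
\item $x_j(g)=O(\delta-m_j)$ for all $g\in N$,
\item $x_j^p=\sum_{i<l\le j}a_{lj}x_l+O(\delta-pm_j)$.
\end{enumerate}
For $i=n$ these assumptions are empty.

Each of (F) and (\ref{koch}) implies $v(\mu_{ij})\ge-m_j$; for the latter use (\ref{aij}) and induction on $j$. Given these bounds, (iv) shows that $F_{ij}=a_{ij}+O(\delta-pm_j)$. So (F) and (\ref{koch}) are equivalent for this $i$. Assume that they hold, and set $u=E_i(\mu_i)\in U(N)$. We claim that (P) and (C) follow.

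By (ii) and Lemma~\ref{points}(a), conjugation by $G$ preserves $w$. By (i), for $y,y'\in K[N]$ we have
\begin{equation}\label{additive}
x_j(yy')=x_j(y)\eps(y')+\eps(y)x_j(y')+O(\delta-m_j+w(y)+w(y')).
\end{equation}
Since $\Theta_i^p$ is the product of $\sigma^p$ and $p$ conjugates of $u^{-1}$, we get
\[P_{ij}=x_j(\sigma^p)-p\mu_{ij}+O(\delta-m_j)=O(\delta-m_j).\]
This gives (P). Let $z=u\sigma^{-1}\Psi_j\sigma u^{-1}-\Psi_j$, so that $C_{ijl}=x_l(\Theta_j^{-1}z)$. Then $\eps(z)=0$ and $z=O(m_j)$. By (\ref{additive}) and (ii), both $C_{ijl}-x_l(z)$ and $x_l(z)$ are $O(\delta+m_j-m_l)$. This gives (C).

It remains to prove (i)--(iv) for $G_{(i-1)}$ when $i\ge2$, with $\delta$ replaced by $\delta'=2pm_{i-1}$. Note that $\delta'\le p^{i-n}m_i$. For a function $f$ on $G_{(i-1)}$, let $w_0(f)$ be the least of the valuations of the functions $g\mapsto f(\sigma^ag)$ on $N$. Evaluating $f$ on the elements $\Psi_i^ay$ shows that $w(f)\ge w_0(f)-(p-1)m_i$. For functions of two variables the loss is at most $2(p-1)m_i$.

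For $j>i$, $0\le a<p$ and $g\in N$ we have $x_j(\sigma^ag)=x_j(\Theta_i^{-a}\sigma^ag)$. Here $\Theta_i^{-a}\sigma^a$ is a product of $a$ conjugates of $u$. Hence, as functions of $g\in N$,
\begin{equation}\label{cosets}
x_j(\sigma^ag)=a\mu_{ij}+x_j(g)+O(\delta-m_j).
\end{equation}
This also holds for $j=i$. By (iii), (\ref{additive}) and $e\ge\delta$ it extends to all $a\ge0$. Now $\sigma^ag\sigma^bg'=\sigma^{a+b}(\sigma^{-b}g\sigma^b)g'$, and $\sigma$ is central in $G/N$. So (\ref{cosets}) and (i)--(iii) for $N$ give (i) and (ii) for $G_{(i-1)}$, with $w_0$ in place of $w$ and with the same $\delta$. Raising (\ref{cosets}) to the $p$th power and using (\ref{aij}) gives (iv) in the same sense. Passing from $w_0$ to $w$ replaces $\delta$ by $\delta-2(p-1)m_i=2m_i$, which is at least $\delta'$.

To get (iii) from (\ref{cosets}) it suffices to show that $v(\mu_{ij})+m_j\ge p^{i-j}m_i$ for $j\ge i$. This is clear if $v(\mu_{ij})\ge0$. Otherwise, by (\ref{aij}) and induction on $j$,
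\[pv(\mu_{ij})=v(\mu_{ij}^p-\mu_{ij})=v\Bigl(\sum_{i\le l<j}\mu_{il}a_{lj}\Bigr)\ge p^{i-j+1}m_i-pm_j.\qedhere\]
\end{proof}

\section{Scaffolds, Kummer theory, and associated orders}

Let $G$ have order $q=p^n>1$. In this section a {\em $G$-extension} is a totally ramified Galois extension $L/K$ together with an identification of its Galois group with $G$. We use Theorem~\ref{main} to find all the $G$-extensions which have scaffolds.

\begin{definition}
A Hopf valuation $w=w_{m,\mu}$ on $K[G]$ is {\em monogenic} if $\ol{K^G}\cong k[X]/(X^q)$ as a $k$-algebra. It is a {\em scaffold valuation} if in addition $m_n=b/q$ for an integer $b$ prime to $p$.
\end{definition}

Set $\varphi(Y)=Y(Y-1)\cdots(Y-p+1)$, so that $F_{i,i+1}=\varphi(\mu_{i,i+1})$.

\begin{prop}\label{mono}
Let $(m,\mu)$ be admissible. Then $w_{m,\mu}$ is monogenic if and only if all the $m_i$ are positive and
\[v(\varphi(\mu_{i,i+1}))=m_i-pm_{i+1}\qquad(1\le i<n).\]
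In this case $\ol x_n$ generates the maximal ideal of $\ol{K^G}$.
\end{prop}

\begin{proof}
If $m_i=0$ then $\ol\sigma_i\ne1$ is grouplike, so $\ol{K^G}$ is not local. Assume that all the $m_i$ are positive, and write $f_j=f_{0j}$. By Lemma~\ref{points}(a) we have $\ol{K^G}=k[Y]/(\ol f_1,\dots,\ol f_n)$. Restricting to $G_{(j-1)}$ gives $f_j(0,\dots,0,Y_j)=\varphi(Y_j)$, whose symbol is $Y_j^p$. Hence $\ol{K^G}$ is local. It follows that $\ol g=1$, and so $v(x_j(g))>-m_j$, for all $g\in G$.

The linear part of $\ol f_j$ involves only $Y_1,\dots,Y_{j-1}$. So the maximal ideal is principal if and only if $Y_{j-1}$ occurs in this linear part for each $j\ge2$, and then $Y_n$ generates it. Let $c_j$ be the coefficient of $Y_{j-1}$ in $f_j$. The condition is $v(c_j)=m_{j-1}-pm_j$. Evaluating $f_j$ at $x(\sigma_{j-1})$ gives
\[0=\varphi(\mu_{j-1,j})+c_j+o(m_{j-1}-pm_j),\]
since each remaining term is divisible by $Y_{j-1}$ and has degree at least 2. The result follows.
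\end{proof}

Let $w$ be a scaffold valuation. Set $\xi=x_n$ and $\beta=m_n=b/q$. Then $1,\xi,\dots,\xi^{q-1}$ is an orthogonal basis for $K^G$. Let $D_0=1,D_1,\dots,D_{q-1}$ be the dual basis for $K[G]$. The valuations $w(D_j)=j\beta$ are distinct modulo $\Z$. Hence every symbol in $\ol{K[G]}$ is a multiple of some $\ol D_j$.

\begin{lemma}\label{divided}
The element $\ol\xi$ is primitive. Thus $\ol D_i\ol D_j=\binom{i+j}i\ol D_{i+j}$ if $i+j<q$, and $\ol D_i\ol D_j=0$ otherwise.
\end{lemma}

\begin{proof}
The product $\ol D_i\ol D_j$ is a multiple of $\ol D_l$, where $l\equiv i+j\pmod q$. We have $\Delta\ol\xi\equiv\ol\xi\otimes1+1\otimes\ol\xi$ modulo $\ol\xi\otimes\ol\xi$. So for $i+j<q$ the formula follows by pairing with $\ol\xi^{\,i+j}$. If $i+j=q$ the product is a scalar killed by $\eps$, and hence is 0. If $i+j=q+1$ then one of $i,j$ is prime to $p$. By symmetry suppose it is $j$. Then $\ol D_i\ol D_j=j^{-1}\ol D_i\ol D_{j-1}\ol D_1=0$. Therefore $\ol\xi(\ol D_i\ol D_j)=0$ unless $i+j=1$, so $\ol\xi$ is primitive.
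\end{proof}

The symbol of $\sum_{g\in G}g$ is killed by $\ol D_j$ for all $j\ge1$, so it is a multiple of $\ol D_{q-1}$. We fix $T\in K\cdot\sum g$ such that $T=D_{q-1}+o((q-1)\beta)$.

Let $L/K$ be a $G$-extension. We view $v$ as a valuation on the $K$-vector space $L$, and define the {\em operator valuation} on $K[G]$ by
\[w_L(y)=\min\{v(y\lambda)-v(\lambda):\lambda\in L^\times\}.\]
The use of leading terms with respect to $w_L$ is due to Bondarko \cite{Bo}. Let $\rho:L\ra L\otimes K^G$ be the ring homomorphism which sends $\lambda$ to the function $g\mapsto g(\lambda)$. A Hopf valuation $w$ is equal to $w_L$ if and only if $\rho$ is integral and $\ol{K[G]}$ acts faithfully on $\ol L$.

\begin{lemma}\label{alpha}
Suppose $w_L$ is a scaffold valuation. Then there is $\alpha\in L$ with $v(\alpha)=-\beta$ and $\ol\rho(\ol\alpha)=\ol\alpha+\ol\xi$. Hence $\ol D_j(\ol\alpha^s)=\binom sj\ol\alpha^{s-j}$.
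\end{lemma}

\begin{proof}
Choose $\alpha$ with $v(\alpha)=-\beta$. Then $\ol\alpha$ is a unit which generates $\ol L$. By homogeneity $\ol D_j\ol\alpha=c_j\ol\alpha^{1-j}$ with $c_j\in k$. Since $\ol D_1$ acts as a nonzero derivation, we may rescale $\alpha$ so that $c_1=1$. Let $j\ge2$. If $p\nmid j$ then $j\ol D_j\ol\alpha=\ol D_{j-1}\ol D_1\ol\alpha=0$. If $p\mid j$ then $(1-j)c_j\ol\alpha^{-j}=\ol D_1\ol D_j\ol\alpha=\ol D_j\ol D_1\ol\alpha=0$. In both cases $c_j=0$.
\end{proof}

We recall Definitions~2.3 and 2.6 of \cite{BCE}. Every scaffold has precision at least 1, so we need only that case. Let $b_1,\dots,b_n$ be integers prime to $p$. For $t\in\Z$ let $s(t)\in\{0,\dots,p-1\}^n$ be the unique vector with $t\equiv-\sum s_i(t)p^{n-i}b_i\pmod q$. A {\em $K[G]$-scaffold} with shift parameters $b_i$ consists of elements $\lambda_t\in L$ and $\Phi_i\in K[G]$ such that
\begin{itemize}
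\item $v(\lambda_t)=t/q$, $\lambda_{t+q}\in K\lambda_t$, and $\Phi_i(1)=0$;
\item $v(\Phi_i\lambda_t)\ge v(\lambda_t)+b_i/p^i$, with equality if and only if $s_i(t)\ge1$.
\end{itemize}
It is a {\em Galois scaffold} if the $b_i$ are the lower ramification breaks of $L/K$, in increasing order and with multiplicity.

\begin{theorem}\label{scaffold}
For a $G$-extension $L/K$ the following are equivalent:
\begin{enumerate}[(a)]
\item $L/K$ has a Galois scaffold.
\item $L/K$ has a $K[G]$-scaffold.
\item $w_L$ is a scaffold valuation.
\end{enumerate}
In this case the lower ramification number of $g\ne1$ is $b+qv(\xi(g))$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b), and set $\Phi^s=\Phi_1^{s_1}\cdots\Phi_n^{s_n}$ for $0\le s_i<p$. Then $w_L(\Phi^s)=\sum s_ib_i/p^i$. The symbol of $\Phi^s$ sends $\ol\lambda_t$ to a unit of $\ol L$ if $s_i\le s_i(t)$ for all $i$, and to 0 otherwise. So the matrix $(\ol{\Phi^s}\,\ol\lambda_t)$, with $t$ taken modulo $q$, is triangular and invertible over $\ol L$. It follows that the natural isomorphism
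\begin{equation}\label{galois}
L\otimes K[G]\longrightarrow\End_K(L)
\end{equation}
preserves valuations. The same holds for its tensor square over $L$, which maps $L\otimes K[G]\otimes K[G]$ to $\Hom_K(L\otimes L,L)$. This map sends $1\otimes\Delta y$ to the composite of $y$ with the multiplication of $L$. Hence $\Delta$ is integral for $w_L$. Multiplication and $\eps$ are clearly integral, so $w_L$ is a Hopf valuation.

The $L$-dual of (\ref{galois}) is the $L$-algebra isomorphism $L\otimes L\ra L\otimes K^G$ induced by $\rho$. It reduces to an isomorphism of $\ol L$-algebras $\ol L\otimes\ol L\cong\ol L\otimes\ol{K^G}$. Since $k$ is perfect we have $\ol L\cong k[X]/(X^q-c)\cong k[X]/(X^q)$ for some $c\in k$. Base change along $\ol L\ra k$ shows that $w_L$ is monogenic. Modulo $\Z$ the values of $w_L$ are the $jm_n$ with $0\le j<q$. They are also the $w_L(\Phi^s)$, which run through $\frac1q\Z/\Z$. This proves (c).

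Assume (c). The ramification number of $g$ is $qw_L(g-1)$, which is positive. Since $g-1=\sum_{j\ge1}\xi(g)^jD_j$, it equals $b+qv(\xi(g))$. So the breaks $b_i$ are all congruent to $b$ modulo $q$. Set $\Phi_i=\pi^{(b_i-b)/p^i}D_{p^{n-i}}$. Let $\lambda_t$ be the element $\pi^d\alpha^s$ with $0\le s<q$ and valuation $t/q$. Then $s=\sum s_i(t)p^{n-i}$, so $\binom s{p^{n-i}}\equiv s_i(t)\pmod p$. By Lemma~\ref{alpha} these elements form a Galois scaffold.
\end{proof}

\begin{remark}\label{breaks}
Let $w_L=w_{m,\mu}$ be a scaffold valuation. By Lemma~\ref{divided}, if $j_i\ge p^{n-i}$ for all $i$ and $\prod\ol D_{j_i}^{\,p-1}\ne0$, then $j_i=p^{n-i}$. This has two consequences.

First, in any $K[G]$-scaffold $\ol\Phi_i$ is a multiple of some $\ol D_{j_i}$ with $j_ib\equiv p^{n-i}b_i\pmod q$. So $j_i=p^{n-i}$, and the shift parameter $b_i$ is congruent to the ramification breaks modulo $p^i$. This answers a question raised in \cite[Remark~2.9]{BCE}.

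Second, $\ol{K[G_{(i)}]}$ is dual to a quotient of $k[\ol\xi]$, so it is spanned by the $\ol D_j$ with $j<p^{n-i}$. Hence $\ol\Psi_i$ is a multiple of $\ol D_{p^{n-i}}$, which does not kill $\ol\alpha^{p^{n-i}}$. On the fixed field $L_i$ of $G_{(i)}$, the element $\Psi_i$ acts as $\sigma_i-1$. Therefore $p^im_i$ is the ramification break of $L_i/L_{i-1}$.
\end{remark}

We make $K^G$ a left $K[G]$-module by setting $(gf)(y)=f(yg)$.

\begin{theorem}\label{module}
Let $L/K$ be a $G$-extension with a Galois scaffold. Then there is an isomorphism of $K[G]$-modules $K^G\ra L$ which carries the dual of $w_L$ to $v$. In particular, for each $t$ the ideal $\{\lambda\in L:v(\lambda)\ge t\}$ is isomorphic to $\{f\in K^G:w_L(f)\ge t\}$. Two such extensions are isomorphic as valued $K[G]$-modules if and only if their operator valuations have the same parameters in Theorem~\ref{main}(b).
\end{theorem}

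\begin{proof}
Let $G$ act on $L[G]$ through the coefficients. For $\eta\in L$ with $\Tr\eta\ne0$, the resolvend $r=(\Tr\eta)^{-1}\sum_gg(\eta)g^{-1}$ satisfies $\eps(r)=1$ and $g(r)=rg$. Hence $f\mapsto f(r)$ is $K[G]$-linear. Evaluating at $T$ in the second factor of $L\otimes K^G$, we can write
\begin{equation}\label{res}
f(r)=\frac{\bigl(\rho(\eta)\cdot S(f)\bigr)(T)}{T\eta}.
\end{equation}
Take $\eta=\alpha^{q-1}$, so that $T\eta=1+o(0)$. The coefficient of $\ol\xi^{\,q-1}$ in $(\ol\alpha+\ol\xi)^{q-1}(-\ol\xi)^j$ is $\ol\alpha^j$. Therefore
\begin{equation}\label{rj}
\xi^j(r)=\alpha^j+o(-j\beta)\qquad(0\le j<q),
\end{equation}
so the map preserves valuations. For the last statement note that the valued module $L$ determines $w_L$.
\end{proof}

We now show that every scaffold valuation occurs, and we find all the extensions which give it.

\begin{theorem}\label{kummer}
Let $w$ be a scaffold valuation on $K[G]$, and let $\cB\subset K[[z]]$ be the ring of power series which converge on the disk $v(z)\ge-b/q$. Then $G$ acts on $\cB$ by continuous $K$-algebra automorphisms in such a way that, with $Q=\prod_{g\in G}g(z)$, the following hold:
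\begin{enumerate}[(a)]
\item For each $a\in K$ with $v(a)=-b$, the ring $L_a=\cB/(Q-a)$ is a $G$-extension of $K$ with operator valuation $w$.
\item Every $G$-extension with operator valuation $w$ is isomorphic to some $L_a$.
\end{enumerate}
Thus, as $w$ and $a$ vary, the $L_a$ are precisely the $G$-extensions of $K$ which have Galois scaffolds.
\end{theorem}

\begin{proof}
Let $\cA$ be the ring of power series in $z_1,\dots,z_{q-1}$ over $K$ which converge for $v(z_j)\ge-j\beta$, with its Gauss valuation. Its reduction is $k[z_1,\dots,z_{q-1}]$. Set $z_0=1$ and $Z=\sum z_jD_j$. Let $G$ act on $\cA$ by the substitutions $g(Z)=Zg$. The associated ring homomorphism $\rho:\cA\ra\cA\otimes K^G$ is integral because $w$ is a Hopf valuation. By Lemma~\ref{divided},
\[\ol\rho(z_j)=\sum_{s=0}^j\binom jsz_s\ol\xi^{\,j-s}.\]
It follows that $\ol\rho(y_j)=y_j$ for the polynomials
\[y_j=\sum_{s=0}^j\binom jsz_s(-z_1)^{j-s}\qquad(2\le j<q).\]
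Set $I_j=T(z_1^{q-1}y_j)$. Then $I_j$ is fixed by $G$, and $I_j=y_j+o(-j\beta)$. The elements $z_1,y_2,\dots,y_{q-1}$ freely generate the polynomial ring $\ol\cA$, and $\cA$ is complete with values in $\frac1q\Z$. Hence $\cA$ is the ring of convergent power series in $z_1,I_2,\dots,I_{q-1}$, with the same weights. We identify $\cB$ with $\cA/(I_2,\dots,I_{q-1})$ by setting $z=z_1$. This gives an action of $G$ on $\cB$ for which $\rho$ is integral and $\ol\rho(z)=z+\ol\xi$.

(a) Each $g\in G$ has symbol 1, so $Q=z^q+o(-b)$. The Gauss valuation is multiplicative, so the reduction of $L_a$ is $k[z]/(z^q-\ol a)$. Its nonzero homogeneous elements are units, and their degrees run through $\frac1q\Z/\Z$. Hence the quotient valuation is multiplicative, and $L_a/K$ is a totally ramified field extension of degree $q$. The formula $\ol D_j(z^s)=\binom sjz^{s-j}$ shows that $\ol{K[G]}$ acts faithfully on $\ol L_a$. Therefore $L_a/K$ is Galois with group $G$, and its operator valuation is $w$.

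(b) Let $w_L=w$. Consider elements $r=\sum r_jD_j$ of $L[G]$ which satisfy $\eps(r)=1$, $g(r)=rg$ and (\ref{rj}). One exists by the proof of Theorem~\ref{module}. Each such $r$ gives a continuous $G$-equivariant homomorphism $\cA\ra L$ with $z_j\mapsto r_j$. We modify $r$ so that this homomorphism kills the $I_j$.

The values $I_j(r)$ lie in $K$ and are $O(-j\beta)$. Since $j\beta\notin\Z$, the number $t=\min_j\{v(I_j(r))+j\beta\}$ is positive. If $t$ is finite, set
\[r'=\Bigl(1-\sum_{j\ge2}I_j(r)D_j\Bigr)r.\]
Then $r'=r+O(t)$ satisfies the same three conditions. By Lemma~\ref{divided},
\[r'_s-r_s=-\sum_{j=2}^s\binom sjI_j(r)\alpha^{s-j}+o(t-s\beta).\]
In particular $r_1'-r_1=o(t-\beta)$. Hence by binomial inversion
\begin{align*}
I_l(r')-I_l(r)&=\sum_{s=2}^l\binom ls(r'_s-r_s)(-\alpha)^{l-s}+o(t-l\beta)\\
&=-I_l(r)+o(t-l\beta).
\end{align*}
So replacing $r$ by $r'$ increases $t$ by at least $1/q$. Repeating this and passing to the limit, we get $r$ with $I_j(r)=0$ for all $j$. This gives a $G$-equivariant homomorphism $\cB\ra L$ which sends $z$ to an element $r_1$ with valuation $-\beta$. It sends $Q$ to the norm $a$ of $r_1$, and $v(a)=-b$. By (a) it induces an isomorphism $L_a\cong L$.
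\end{proof}

The associated order of $\OO_L$ is the set of $y\in K[G]$ with $y\OO_L\subset\OO_L$. The relation between associated orders and monogenic duals in the next corollary is due to Byott \cite{By04} for abelian groups. Bondarko and Dievsky \cite{BD} treat the nonabelian case in characteristic 0. The argument for (b) follows ideas of Childs, Moss and Waterhouse; see \cite[\S\S13--14]{Ch}. Together with Theorem~\ref{main} and Proposition~\ref{mono}, the corollary lists the orders in question, and Theorem~\ref{kummer} lists the extensions.

Let $H$ be a Hopf order whose valuation is monogenic. Then its dual is $H^*=\OO_K[\xi_0]$, with $\xi_0=\pi^{m_n}x_n$. Let $w^\flat$ be the valuation on $K^G$ with orthogonal basis $\{\xi_0^j\}_{0\le j<q}$ and $w^\flat(\xi_0^j)=j/q$. We have $\xi_0^q\in\pi\xi_0H^*$, and $\Delta\xi_0\in H^*\otimes H^*$ has no constant term. Hence the dual of $w^\flat$, which we also call $w^\flat$, is a scaffold valuation on $K[G]$.

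\begin{cor}\label{real}
Let $H$ be a Hopf order in $K[G]$ with valuation $w$.
\begin{enumerate}[(a)]
\item If $w$ is monogenic then $H$ is the associated order of $\OO_L$ for each of the $G$-extensions $L/K$ with $w_L=w^\flat$.
\item Suppose $H$ is a local ring, as is always the case if $\ch(K)=p$. If $H$ is the associated order of $\OO_L$ for a $G$-extension $L/K$, then $w$ is monogenic and $w_L=w^\flat$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Theorem~\ref{module} gives $\OO_L\cong\{f:w^\flat(f)\ge0\}=H^*$. The associated order of $H^*$ is $H$.

(b) Here let $T$ be a generator of $H\cap K\sum g$. Since $\pi^{-1}T\notin H$ there is $\eta\in\OO_L$ with $T\eta=1$. By (\ref{res}) its resolvend $r$ lies in the local ring $\OO_L\otimes H$, and $r$ is a unit because $\eps(r)=1$. The $H$-linear map $H^*\ra\OO_L$, $f\mapsto f(r)$, sends 1 to 1. Since $H$ is local, the socle of $H^*/\pi H^*$ is $k\cdot1$. So this map is one-to-one modulo $\pi$, and hence is an isomorphism.

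The $\OO_L$-algebra map $\OO_L\otimes\OO_L\ra\OO_L\otimes H^*$ induced by $\rho$ sends $1\otimes f(r)$ to the function $y\mapsto f(ry)$. It is therefore an isomorphism. Reducing modulo a uniformizer $\pi_L$ gives $H^*/\pi H^*\cong\OO_L/\pi\OO_L$, so $w$ is monogenic. It also shows that $\rho(\pi_L)=\pi_L+\sum_{j\ge1}c_j\xi_0^j$, with $c_j\in\OO_L$ and $c_1$ a unit. Thus $\rho$ is integral for $w^\flat$, and $\ol\rho(\ol\pi_L)=\ol\pi_L+\ol c_1\ol\xi_0$. The reduced action is therefore faithful, so $w_L=w^\flat$.
\end{proof}

\section{Nonabelian examples}

Assume that $\ch(K)=p$, so that $\varphi(Y)=Y^p-Y$. We compute the admissibility conditions for two families of groups, with no growth assumption on the $m_i$. In both examples it is understood that $m_i\ge0$, and that $\mu_i=0$ if $m_i=0$.

\begin{example}
Suppose $N=G_{(1)}$ is elementary abelian. This family includes the wreath product $C_p\wr C_p$, which has nilpotency class $p$. Let $I$ be the augmentation ideal of $K[N]$, and identify $I/I^2$ with $V=K\otimes_{\F_p}N$. For $j\ge2$ we have $\Psi_j^p=0$. Hence the classes $t_j$ of the $\Psi_j$ form a basis for $V$, and the $x_j$ are the coordinates for this basis. The basis is determined by the relations $\sigma_l=\sum_j\mu_{lj}t_j$ for $l\ge2$. Since $x_j^p$ is additive on $N$, it equals $\sum_{l\ge2}a_{lj}x_l$ there. Thus $F_{ij}=a_{ij}$ for all $i<j$.

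Give $V$ the valuation with orthogonal basis $\{t_j\}$ and $w(t_j)=m_j$. Let $s$ be the automorphism of $V$ induced by $g\mapsto\sigma_1^{-1}g\sigma_1$, and set $\nu=\sum_{j\ge2}\mu_{1j}t_j$. The homomorphism $1+I\ra V$ sends $\Theta_1^p$ to $\sigma_1^p-(1+s+\dots+s^{p-1})\nu$. It sends $\Theta_j^{-1}\Theta_1^{-1}\Theta_j\Theta_1$ to $(s-1)t_j$. For $i\ge2$ we have $P_{ij}=C_{ijl}=0$. Therefore $(m,\mu)$ is admissible if and only if (\ref{koch}) holds and
\[w((s-1)t_j)\ge m_1+m_j\quad(j\ge2),\qquad w(\sigma_1^p-(s-1)^{p-1}\nu)\ge pm_1.\]
For $G=C_p^n$ only (\ref{koch}) remains, in agreement with \cite{Ko2}.
\end{example}

\begin{example}
Let $G$ be nonabelian of order $p^3$. We may assume that
\[\sigma_1^{-1}\sigma_2\sigma_1=\sigma_2\sigma_3,\qquad\sigma_1^p=\sigma_3^{s_1},\qquad\sigma_2^p=\sigma_3^{s_2},\]
with $s_1,s_2\in\F_p$. For $p=2$ this is the quaternion group if $s_1=s_2=1$, and the dihedral group otherwise. We have $\Theta_2=\sigma_2\sigma_3^{[-\mu_{23}]}$ and $\sigma_2^c\sigma_3^d=\Theta_2^c\sigma_3^{[c\mu_{23}+d]}$ for $0\le c,d<p$. It follows that
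\[E_1(Y_2,Y_3)=\Theta_2^{[Y_2]}\sigma_3^{[Y_3]},\qquad f_{13}=\varphi(Y_3)-\varphi(\mu_{23})Y_2.\]
Also $P_{23}=s_2$ and $C_{123}=1$. Modulo $(\Psi_2\Psi_3,\Psi_3^2)$ we find
\[\Theta_1^p=\sigma_3^{s_1}\prod_{a=0}^{p-1}\bigl((\Theta_2\sigma_3^a)^{[\mu_{12}]}\bigr)^{-1}\equiv1+\Bigl(s_1-s_2\mu_{12}^p-\binom p2\mu_{12}\Bigr)\Psi_3.\]
Hence the Hopf orders in $K[G]$ are given by the solutions with $m\in\Z^3$ of
\begin{gather*}
v(\varphi(\mu_{12}))\ge m_1-pm_2,\qquad v(\varphi(\mu_{23}))\ge m_2-pm_3,\\
v(\varphi(\mu_{13})-\mu_{12}\varphi(\mu_{23}))\ge m_1-pm_3,\qquad m_3\ge m_1+m_2,\\
v(s_2)\ge pm_2-m_3,\qquad v\Bigl(s_1-s_2\mu_{12}^p-\binom p2\mu_{12}\Bigr)\ge pm_1-m_3.
\end{gather*}
By Corollary~\ref{real}, such an order is the associated order of a totally ramified extension if and only if all the $m_i$ are positive and the first two inequalities are equalities.

Finally, let $p$ be odd and $s_1=s_2=0$, so that $G$ is the Heisenberg group. We claim that positive integers $b_1<b_2<b_3$ are the lower breaks of a totally ramified $G$-extension with a Galois scaffold if and only if
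\[p\nmid b_1,\qquad b_1\equiv b_2\equiv b_3\pmod{p^3},\qquad b_3\ge p^2b_1+pb_2.\]
For necessity, take the $G_{(i)}$ to be the ramification subgroups. The first two conditions follow from Theorem~\ref{scaffold}. By Remark~\ref{breaks} we have $m_i=b_i/p^i$, so the third is the inequality $m_3\ge m_1+m_2$. For sufficiency, set $m_i=b_i/p^i$, choose $\mu_{i3}$ with valuation $(b_i-b_3)/p^3$ for $i=1,2$, and set $\mu_{12}=\varphi(\mu_{13})/\varphi(\mu_{23})$. Then $w_{m,\mu}$ is a scaffold valuation. In the extensions given by Theorem~\ref{kummer}, the element $\sigma_i$ has ramification number $b_3+p^3v(x_3(\sigma_i))=b_i$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bo} M. V. Bondarko, Local Leopoldt's problem for ideals in totally ramified $p$-extensions of complete discrete valuation fields, Contemp. Math. 300 (2002), 27--57.

\bibitem{BD} M. V. Bondarko and A. V. Dievsky, Non-abelian associated orders of wildly ramified local field extensions, J. Math. Sci. 156 (2009), 855--876.

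\bibitem{By93} N. P. Byott, Cleft extensions of Hopf algebras II, Proc. London Math. Soc. 67 (1993), 277--304.

\bibitem{By04} N. P. Byott, Monogenic Hopf orders and associated orders of valuation rings, J. Algebra 275 (2004), 575--599.

\bibitem{BCE} N. P. Byott, L. N. Childs and G. G. Elder, Scaffolds and generalized integral Galois module structure, Ann. Inst. Fourier 68 (2018), 965--1010.

\bibitem{BE} N. P. Byott and G. G. Elder, Sufficient conditions for large Galois scaffolds, J. Number Theory 182 (2018), 95--130.

\bibitem{Ch} L. N. Childs, {\em Taming Wild Extensions: Hopf Algebras and Local Galois Module Theory}, Amer. Math. Soc., 2000.

\bibitem{mem} L. N. Childs, C. Greither, D. J. Moss, J. Sauerberg and K. Zimmermann, Hopf algebras, polynomial formal groups, and Raynaud orders, Mem. Amer. Math. Soc. 136 (1998), no.~651.

\bibitem{CU} L. N. Childs and R. G. Underwood, Cyclic Hopf orders defined by isogenies of formal groups, Amer. J. Math. 125 (2003), 1295--1334.

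\bibitem{EK} G. G. Elder and K. Keating, Galois scaffolds for $p$-extensions in characteristic $p$, arXiv:2308.02775.

\bibitem{EU} G. G. Elder and R. G. Underwood, Finite group scheme extensions, and Hopf orders in $KC_p^2$ over a characteristic $p$ discrete valuation ring, New York J. Math. 23 (2017), 11--39.

\bibitem{Gr} C. Greither, Extensions of finite group schemes, and Hopf Galois theory over a complete discrete valuation ring, Math. Z. 210 (1992), 37--67.

\bibitem{Ke} K. Keating, Galois scaffolds and semistable extensions, arXiv:1811.00630.

\bibitem{KS} K. Keating and P. Schwartz, Galois scaffolds for extraspecial $p$-extensions in characteristic 0, arXiv:2407.17355.

\bibitem{Ko1} A. Koch, Breuil-Kisin modules and Hopf orders in cyclic group rings, arXiv:1001.1929.

\bibitem{Ko2} A. Koch, Primitively generated Hopf orders in characteristic $p$, arXiv:1509.07393.

\bibitem{La} R. G. Larson, Hopf algebra orders determined by group valuations, J. Algebra 38 (1976), 414--452.

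\bibitem{MRT} A. M\'ezard, M. Romagny and D. Tossici, Models of group schemes of roots of unity, Ann. Inst. Fourier 63 (2013), 1055--1135.

\bibitem{TO} J. Tate and F. Oort, Group schemes of prime order, Ann. Sci. \'Ecole Norm. Sup. 3 (1970), 1--21.

\bibitem{To} D. Tossici, Models of $\mu_{p^2,K}$ over a discrete valuation ring, J. Algebra 323 (2010), 1908--1957.

\bibitem{Un94} R. G. Underwood, $R$-Hopf algebra orders in $KC_{p^2}$, J. Algebra 169 (1994), 418--440.

\bibitem{Un20} R. G. Underwood, Hopf orders in $K[C_p^3]$ in characteristic $p$, arXiv:2012.06540.

\bibitem{Wa} W. C. Waterhouse, {\em Introduction to Affine Group Schemes}, Springer, 1979.

\end{thebibliography}

\end{document}
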